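\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\oa}{{\overline{0}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\newcommand{\num}[1]{\langle #1\rangle}
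\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Star orbits and inclusions between primitive ideals\\ for the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulembier and Mazorchuk used the star action to describe the primitive ideals of $U(\fq(n))$ far from the walls. We remove the genericity assumption. Their description holds, with all inclusions, on every star orbit on which the braid relations are satisfied, and we find these orbits explicitly. For arbitrary weights we determine the connected components of the poset of primitive ideals and decide which are finite. They are the star orbits when no coordinate lies in $\frac12\mZ$, and can be larger otherwise.
\end{abstract}

\section{Introduction}

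For a reductive Lie algebra, every primitive ideal annihilates a simple highest weight module \cite{Du}. The connected components of the poset of primitive ideals correspond to orbits of the Weyl group $W$, and each component is described by the Kazhdan--Lusztig order \cite{Vo,Ja}. For classical Lie superalgebras the first statement remains true \cite{Mu,CC}, so every primitive ideal of $U(\fq(n))$ is the annihilator $J(\lambda)$ of a simple module of highest weight $\lambda\in\mC^n$. The second statement fails, and one has to find a replacement for the orbits of $W$.

Coulembier and Mazorchuk \cite{CM} proposed the orbits of the star action of Gorelik and Grantcharov \cite{GG}. This action violates the braid relations in general, but satisfies them far from the walls. Let $\Lambda$ be dominant and weakly generic, with $w_0\ast\Lambda$ generic. Theorem 9.2 in \cite{CM} states that $J(\mu)=J(w\ast\Lambda)$ if and only if $\mu=w'\ast\Lambda$ and $w,w'$ give the same primitive ideal of $U(\mathfrak{gl}(n))$. It also gives a sufficient condition for inclusions. For integral generic $\Lambda$, all inclusions inside the orbit are found in Proposition 9.6 of \cite{CM}.

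Later, Coulembier \cite{Co} expressed all inclusions for basic classical Lie superalgebras through composition factors of twisted simple modules. Chen and Coulembier \cite{CC} extended this to all classical Lie superalgebras, using completion functors. These criteria depend on the irreducible characters and do not show directly which weights are related. Coulembier and Musson \cite{CMu} obtained explicit results for $\mathfrak{gl}(m|n)$, and observed that infinite connected components occur. The problem of comparing the inclusion order for $\fq(n)$ with the star action, beyond the generic region, is raised in Section 1.6 of \cite{Co}. We make this comparison here.

Our first result is that the theorem of Coulembier and Mazorchuk holds whenever it can be formulated. In Proposition \ref{braid} we find all star orbits $\cS$ on which the action factors through $W$. Each of them is identified with an ordinary orbit by an explicit map $\mu\mapsto\mu^\sharp$. Theorem \ref{mainorbit} states that for $\mu\in\cS$ and arbitrary $\kappa\in\mC^n$ we have
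\[J(\kappa)\subseteq J(\mu)\quad\Leftrightarrow\quad \kappa\in\cS\ \text{ and }\ I[\kappa^\sharp]\subseteq I[\mu^\sharp],\]
where $I[\lambda]$ denotes a primitive ideal of $U(\mathfrak{gl}(n))$. No genericity, regularity or integrality is assumed.

Our second result, Theorem \ref{maincomp}, has no hypothesis on the weights. It determines the connected components of the poset by a combinatorial rule and says which are finite. If no coordinate of $\lambda$ lies in $\hf\mZ$, the component of $J(\lambda)$ is given exactly by the star orbit of $\lambda$, whether or not the braid relations hold. In general this is false: the inclusions $J(-2,0,2)\subset J(0,0,0)$ and $J(-3,-1,1,3)\subset J(0,0,0,0)$ join different star orbits. We also show that, apart from explicit exceptions, a finite component is a union of posets for $\mathfrak{gl}(n)$. We do not determine the whole order inside the infinite components, nor inside those exceptional finite ones.

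Several of our tools are borrowed. The translation functors are those of \cite{Br,BD}. Using their vanishing as an invariant of primitive ideals is an idea of \cite{BJ,CMu}. The characters in Section \ref{secconf} are queer analogues of those of Musson's modules in \cite{Mu2}, and the cap diagrams are modelled on \cite{Br,BS}. The comparison with $\mathfrak{gl}(n)$ by induction and restriction follows \cite{Go,FM}.

Sections \ref{secpre} and \ref{sectech} contain notation and general tools. In Section \ref{secconf} we attach configurations of particles to weights and describe the minimal primitive ideals. Section \ref{secstar} deals with the braid relations. The two main theorems are proved in Sections \ref{secorbit} and \ref{seccomp}.

\section{Preliminaries}\label{secpre}

Let $\fg=\fq(n)$ and $\fg_\oa=\mathfrak{gl}(n)$, over $\mC$, with the standard triangular decompositions. We ignore parity changes. The coordinates of a weight $\lambda\in\mC^n$ are called its \emph{letters}. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$, with reflections $s_i\in W=S_n$, and $\rho$ is half the sum of the positive roots of $\fg_\oa$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. The Verma module and its simple quotient in category $\cO$ are $M(\lambda)$ and $L(\lambda)$. The simple $\fg_\oa$-module of highest weight $\lambda-\rho$ is $L_\oa[\lambda]$, and $I[\lambda]$ is its annihilator.

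Delete from $\lambda$ as many disjoint pairs of letters with sum zero as possible. The number of these pairs is the \emph{atypicality} of $\lambda$, and the remaining multiset is its \emph{core}. The central characters $\chi_\lambda$ and $\chi_\mu$ are equal if and only if the cores are equal \cite{Se}. Projection onto a central character is denoted by $\pr$.

The \emph{star move} $\lambda\mapsto s_i\ast\lambda$ changes the letters in positions $i,i+1$ by
\[(a,b)\mapsto(b,a)\quad\text{if }a+b\neq0,\qquad\qquad (a,-a)\mapsto(-a-1,a+1).\]
These involutions generate the star action. We use the following facts, see Section 8.3, Lemma 9.4 and Corollary 4.7 in \cite{CM}.

\begin{proposition}\label{known}
\begin{enumerate}
\item[(i)] The module $L(\lambda)$ is $\alpha_i$-finite if and only if $\lambda_i-\lambda_{i+1}\in\mZ_{>0}$ or $\lambda_i=\lambda_{i+1}=0$. This is equivalent to $s_i\ast\lambda<\lambda$.
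\item[(ii)] If $s_i\ast\lambda<\lambda$, then $J(s_i\ast\lambda)\subseteq J(\lambda)$. If $\lambda_i-\lambda_{i+1}\notin\mZ$, then $J(s_i\ast\lambda)=J(\lambda)$.
\item[(iii)] If $J(\lambda)\subseteq J(\mu)$ for $\fq(m)$ and $\kappa\in\mC^{n-m}$, then $J(\lambda,\kappa)\subseteq J(\mu,\kappa)$ for $\fq(n)$.
\end{enumerate}
\end{proposition}

We write formal exponentials as $x^\lambda=\prod x_i^{\lambda_i}$ and set
\[R=\prod_{\alpha>0}(x^{\alpha/2}-x^{-\alpha/2}),\qquad \Theta=\prod_{\alpha>0}(x^{\alpha/2}+x^{-\alpha/2}).\]
For a $\fg_\oa$-module $N$ in category $\cO$, the expression $\num{N}_\oa=R\ch N$ is a finite sum. For a $\fg$-module $M\in\cO$ we set $\num{M}=\Theta^{-1}\num{\Res M}_\oa$. The group $W$ acts on such fractions by permuting the variables. We also expand them as series in the $x^{-\alpha_i}$. With $\doteq$ denoting equality up to a positive scalar, the PBW theorem gives
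\[\num{M(\lambda)}\doteq x^\lambda,\qquad \num{\Ind N}\doteq\Theta\num{N}_\oa.\]
The series $\num{L(\lambda)}$ has leading exponent $\lambda$, and its exponents $\mu$ satisfy $\mu\le\lambda$ and $\chi_\mu=\chi_\lambda$. Let $\cK$ be the $\mathbb{Q}$-vector space with basis $\{\num{L(\lambda)}\}$. The \emph{constituents} of an element of $\cK$ are the $\lambda$ with non-zero coefficient. An element is \emph{effective} if all its coefficients are non-negative.

Call $\zeta$ \emph{dominant} if $\zeta_j-\zeta_i\notin\mZ_{>0}$ for all $i<j$. We recall the translation principle for $\fg_\oa$, see \cite[Theorem 2.12]{BJ} and \cite[Chapters 4 and 5]{Ja}.

\begin{proposition}\label{transl}
Let $\eta,\zeta$ be dominant. Assume that the letters of $\eta$ are distinct and that those of $\eta-\zeta$ are all congruent modulo $\mZ$. The translation functor $T_\eta^\zeta$ acts on $\num{-}_\oa$ by $x^{w\eta}\mapsto x^{w\zeta}$. For each $\kappa\in W\zeta$ there is a unique $\hat\kappa\in W\eta$ with $T_\eta^\zeta L_\oa[\hat\kappa]\cong L_\oa[\kappa]$. Moreover, $I[\kappa]\subseteq I[\mu]$ if and only if $I[\hat\kappa]\subseteq I[\hat\mu]$.
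\end{proposition}

\section{Technical tools}\label{sectech}

For modules in category $\cO$, over $\fg$ or $\fg_\oa$, write $M\preceq N$ if the annihilator of each composition factor of $N$ contains the annihilator of some composition factor of $M$. In that case $M=0$ forces $N=0$.

\begin{lemma}\label{prec}
The relation $\preceq$ is preserved by $\pr$, $\Res$, $\Ind$ and by tensoring with a simple finite dimensional module.
\end{lemma}
\begin{proof}
By exactness we may take $M$ and $N$ simple. The case of $\pr$ is clear. The other functors preserve inclusions between annihilators, see Lemmata 4.3 and 4.4 in \cite{CM}. A module is killed by a product of annihilators of its composition factors, and primitive ideals are prime. The claim follows.
\end{proof}

\begin{lemma}\label{twist}
The space $\cK$ is $W$-stable, and the following holds.
\begin{enumerate}
\item[(i)] Every constituent $\mu$ of $w\num{L(\lambda)}$ satisfies $J(\lambda)\subseteq J(\mu)$.
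\item[(ii)] If $L(\lambda)$ is $\alpha_i$-finite, then $s_i\num{L(\lambda)}=-\num{L(\lambda)}$.
\item[(iii)] If $\lambda_i-\lambda_{i+1}\notin\mZ$, then $s_i\num{L(\lambda)}=\num{L(s_i\ast\lambda)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_i$ be the twisting functor. It commutes with $\Res$, as do its derived functors, and $\mathcal L_jT_i=0$ for $j>1$ \cite[Section 5]{CM}. Hence $s_i\num{M}=\num{T_iM}-\num{\mathcal L_1T_iM}$, since this holds for Verma modules over $\fg_\oa$. If $L=L(\lambda)$ is $\alpha_i$-finite, then $T_iL=0$ and $\mathcal L_1T_iL\cong L$. Otherwise $\mathcal L_1T_iL=0$ and $T_iL$ has annihilator $J(\lambda)$. In case (iii) we have $T_iL\cong L(s_i\ast\lambda)$. These three facts are Theorem 5.12, Lemma 5.15 and Corollary 8.15 in \cite{CM}.
\end{proof}

Let $\Gamma$ be the graph with vertex set $\mC/\{\pm1\}$ and an edge $\pm(a+\hf)$ joining $\pm a$ to $\pm(a+1)$, for each $a\in\mC$. The connected components of $\Gamma$ are called \emph{lines}. Two of them are half-lines, and their first vertex is called the \emph{origin}.
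\begin{itemize}
\item The half-line $\Gamma_0$ has vertices $0,1,2,\dots$.
\item The half-line $\Gamma_{1/2}$ has vertices $\hf,\frac32,\dots$. Its edge $0$ is a loop, regarded as lying below the vertex $\hf$.
\end{itemize}
Every other line is two-sided and comes from two opposite cosets of $\mZ$. We declare the elements of one of these cosets \emph{positive}, and use them to label and order the vertices. The elements of the other coset are \emph{negative}. In $\hf\mZ$ these words keep their usual meaning.

A letter $a$ lies at the vertex $\pm a$. It can be \emph{raised} to $a+1$ along the edge $\pm(a+\hf)$, and \emph{lowered} to $a-1$ along the edge $\pm(a-\hf)$. For an edge $e$ set $\ff_ex^\lambda=\sum x^{\lambda+\epsilon_i}$, summed over the letters which can be raised along $e$. Define $\ff_e^*$ similarly by lowering.

The core of $\lambda$ is encoded by $\sum_i\delta_{\lambda_i}$, where the symbols $\delta_a$ satisfy $\delta_{-a}=-\delta_a$ and $\delta_0=0$. The difference $\delta_{a+1}-\delta_a$ depends only on the edge $\pm(a+\hf)$ and determines it. So tensoring with the natural module or its dual, and projecting onto central characters, gives exact functors $F_e,F_e^*$ with
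\[\num{F_eM}=2\ff_e\num{M},\qquad \num{F_e^*M}=2\ff^*_e\num{M}.\]

\begin{lemma}\label{first}
Obtain $\lambda'$ from $\lambda$ by raising, $r$ times in succession, the leftmost letter which can be raised along $e$. Let the last step occur in position $i$. If none of $\lambda_1,\dots,\lambda_{i-1}$ can be lowered along $e$, then $L(\lambda')$ is a composition factor of $F_e^rL(\lambda)$. The same holds for $F_e^*$, with raising and lowering, and left and right, interchanged.
\end{lemma}
\begin{proof}
The largest exponent in $\ff_e^rx^\lambda$ is $\lambda'$. So all weights of $F_e^rM(\lambda)$, and of its quotient $F_e^rL(\lambda)$, are at most $\lambda'$. Suppose that $x^{\lambda'}$ occurs in $\ff_e^rx^\mu$. Then $\mu_j\ge\lambda_j$ for $j<i$ and $\mu_j\le\lambda_j$ for $j>i$, while the letters of $\mu$ and $\lambda$ have the same sum. Thus $\mu\ge\lambda$. Hence only the leading term of $\num{L(\lambda)}$ contributes to the coefficient of $x^{\lambda'}$ in $\ff_e^r\num{L(\lambda)}$, and this coefficient is positive. The second statement is symmetric.
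\end{proof}

\section{Configurations and minimal primitive ideals}\label{secconf}

Fix a central character $\chi$ of atypicality $k$. A \emph{configuration} for $\chi$ is a multiset of $k$ edges of $\Gamma$, whose members are called \emph{particles}.

Let $\chi_\lambda=\chi$. A \emph{marking} $S$ of $\lambda$ is a set of $k$ disjoint pairs $(i,j)$ with $i<j$ and $\lambda_i+\lambda_j=0$. Each such pair defines the particle $\pm(\lambda_i+\hf)$. The result is called \emph{a configuration of $\lambda$}; it may depend on $S$. Set
\[X(\lambda,S)=x^\lambda\prod_{(i,j)\in S}(1+x_j/x_i)^{-1}.\]
This is a product of factors in disjoint sets of variables. There is a monomial for each unmarked letter, and a factor $\omega_a=x_i^ax_j^{-a}/(1+x_j/x_i)$ for each marked pair of letters $(a,-a)$.

Interchanging $x_i$ and $x_j$ turns $\omega_a$ into $\omega_{-a-1}$, which defines the same particle. So the $X(\lambda,S)$ with a given configuration $c$ form one $W$-orbit, denoted by $\cX(c)$. Moreover,
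\begin{equation}\label{starX}
s_iX(\lambda,S)=X(s_i\ast\lambda,s_iS)\qquad\text{if }\lambda_i+\lambda_{i+1}\ne0\text{ or }(i,i+1)\in S.
\end{equation}
In particular, $\lambda$ and $s_i\ast\lambda$ always have a configuration in common.

\begin{lemma}\label{effective}
Each $X(\lambda,S)$ is an effective element of $\cK$, and $\lambda$ is one of its constituents.
\end{lemma}
\begin{proof}
Let $N$ be the $\mathfrak{gl}(2)$-Verma module of highest weight $(a,-a)$. On $N\otimes\Lambda(\theta)$, let the even and odd elements of $\fq(2)$ given by a matrix $y$ act by $y\otimes1$ and $y\otimes\theta+\tr(y)\otimes\partial_\theta$. This defines a module, since $yz+zy-\tr(y)z-\tr(z)y$ is a scalar matrix and scalar matrices kill $N$. We have $\num{N\otimes\Lambda(\theta)}=2\omega_a$.

Parabolic induction from $\fq(2)^k\oplus\fq(1)^{n-2k}$ now gives a module $M$ such that $\num{M}$ is a positive multiple of a member of $\cX(c)$, and $\Res M$ has a Verma flag. The twisting functor $T_w$ for $\fg_\oa$ is exact on modules with a Verma flag and acts on their classes $\num{-}_\oa$ by $w$, see \cite[Section 6]{AL} and \cite[Theorem 2.2]{AS}. Twisting commutes with $\Res$, so $\num{T_wM}=w\num{M}$ for all $w\in W$. This proves effectivity. Finally, the leading exponent of $X(\lambda,S)$ is $\lambda$.
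\end{proof}

Let $\cZ(c)$ be the set of weights $\mu$ such that $J(\mu)\supseteq J(\kappa)$ for some constituent $\kappa$ of a member of $\cX(c)$. It contains every weight of which $c$ is a configuration.

\begin{lemma}\label{test}
Let $\mu\in\cZ(c)$, and let $\Phi$ be a composition of functors $F_e,F_e^*$ with $e$ in a set of edges $A$. If $\Phi L(\mu)$ has a composition factor of atypicality at most $k-d$, then $c$ has at least $d$ particles in $A$.
\end{lemma}
\begin{proof}
Let $\phi$ be the corresponding product of operators $\ff_e,\ff_e^*$. By Lemmata \ref{prec} and \ref{effective}, we have $\phi X\ne0$ for some $X\in\cX(c)$. The identities
\begin{equation}\label{open}
(x_i+x_j)\,\omega_a=x_i^{a+1}x_j^{-a},\qquad (x_i^{-1}+x_j^{-1})\,\omega_a=x_i^ax_j^{-a-1}
\end{equation}
show that $\ff_e$ and $\ff_e^*$ kill $\omega_a$ unless $e=\pm(a+\hf)$. These operators act on the factors of $X$ by the Leibniz rule. Hence each exponent of $\phi X$ has a pair with sum zero for every particle outside $A$, and these pairs are disjoint. All these exponents have the central character of $\Phi L(\mu)$.
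\end{proof}

Order the cosets of $\mZ$ in $\mC$ totally, with the negative cosets before the positive ones. Order $\mC$ first by coset and then by size. A weight is \emph{increasing} if it is weakly increasing in this order and has at most one zero. In such a weight, a pair at the vertex $u$ is $(-u,u)$ and defines the particle $u-\hf$. So an increasing weight has only one configuration, and each configuration $c$ belongs to exactly one increasing weight $\lambda_c$.

The next statement is an analogue for $\fq(n)$ of the result in \cite[Section 4]{CMu}.

\begin{proposition}\label{minimal}
The only increasing weight in $\cZ(c)$ is $\lambda_c$, and
\[\cZ(c)=\{\mu\mid J(\lambda_c)\subseteq J(\mu)\}.\]
Thus $c\mapsto J(\lambda_c)$ is a bijection onto the minimal primitive ideals with central character $\chi$.
\end{proposition}
\begin{proof}
Suppose that $\lambda_{c'}\in\cZ(c)$ and consider an edge $e=u-\hf$. Let $\lambda_{c'}$ have $q$ letters $-u$ and $p$ letters $u$. Then $c'$ has $\min(p,q)$ particles on $e$.

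If $e$ is not the lowest edge of a half-line, the letters at its ends occur in the order
\[(-u)^q\,(1-u)^{q'}\,(u-1)^{p'}\,u^p.\]
If $p'\le q'$, raise all letters $-u$. Otherwise lower all letters $u$. If $e$ is the loop, raise all letters $-\hf$. If $e$ is the lowest edge of $\Gamma_0$, raise each letter $-1$ twice. In every case Lemma \ref{first} applies and the atypicality drops by $\min(p,q)$. By Lemma \ref{test}, $c$ has at least as many particles on $e$ as $c'$ does. Hence $c=c'$.

Let $\cU=\{\mu\mid J(\lambda_c)\subseteq J(\mu)\}\subseteq\cZ(c)$. By Lemma \ref{twist}(i), the span of the $\num{L(\mu)}$ with $\mu\in\cU$ is $W$-stable. Let $\sigma$ be the operator of averaging over $W$. The sum $Z$ of the members of $\cX(c)$ satisfies $\sigma Z=Z$. By Lemma \ref{effective}, no cancellation occurs in this sum.

Assume $\cZ(c)\ne\cU$. Then $Z$ is not in the above span. Since $\sigma Z=Z$, it has a constituent $\kappa\notin\cU$ with $\sigma\num{L(\kappa)}\ne0$. Star moves between letters in different cosets change neither $J(\kappa)$ nor $\sigma\num{L(\kappa)}$. So we may assume that the cosets occur in the chosen order. By Lemma \ref{twist}(ii), $L(\kappa)$ is not $\alpha_i$-finite for any $i$. Thus $\kappa$ is increasing, and so $\kappa=\lambda_c\in\cU$. This is a contradiction.
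\end{proof}

\section{Star orbits and the braid relations}\label{secstar}

\begin{definition}
Let $E(\lambda)$ be the set of edges $\pm(\lambda_i+\hf)$, over all $i<j$ with $\lambda_i+\lambda_j=0$. The weight $\lambda$ is \emph{plain} if
\begin{enumerate}
\item[(P1)] distinct edges in $E(\lambda)$ have no common vertex, and
\item[(P2)] for each $e\in E(\lambda)$ other than the loop, exactly two letters of $\lambda$ lie at the ends of $e$.
\end{enumerate}
The weight $\lambda^\sharp$ is obtained by adding $1$ to each letter $\lambda_i$ such that $\lambda_i+\lambda_j=0$ for some $j>i$.
\end{definition}

For example, all weights of atypicality zero are plain, as are $(1,0,-1)$ and $(2,0,0,-2)$.

Let $\lambda$ be plain and set $E=E(\lambda)$. Its letters are of three kinds.
\begin{itemize}
\item Each edge $e\in E$ other than the loop carries a pair $(a,-a)$, in this order, with $e=\pm(a+\hf)$.
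\item If the loop is in $E$, there are $q$ letters $-\hf$, all to the left of the $p$ letters $\hf$.
\item The remaining letters, which we call \emph{inert}, lie on no edge of $E$. No two of them have sum zero.
\end{itemize}
Let $\cS$ be the set of all weights with this description, for the same $E$, $p$, $q$ and inert letters.

\begin{lemma}\label{sharp}
The set $\cS$ is the star orbit of $\lambda$, and $\lambda^\sharp$ has atypicality zero. The map $\mu\mapsto\mu^\sharp$ is a bijection $\cS\to W\lambda^\sharp$, and $(s_i\ast\mu)^\sharp=s_i\mu^\sharp$ for $\mu\in\cS$.
\end{lemma}
\begin{proof}
For an edge $\pm t\ne0$ in $E$, the two possible pairs are $(t-\hf,\hf-t)$ and $(-t-\hf,\hf+t)$. They are sent to $(\hf+t,\hf-t)$ and $(\hf-t,\hf+t)$. If the loop is in $E$, the letters at $\hf$ are sent to $p+q$ letters $\hf$. Inert letters are unchanged. This gives the bijection and the atypicality.

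A star move on two letters with non-zero sum is a transposition and preserves the description. Any other star move either exchanges the two possible pairs on an edge or fixes $(-\hf,\hf)$. So $\cS$ is stable under star moves and the bijection is equivariant.
\end{proof}

\begin{proposition}\label{braid}
The star action on the orbit of $\lambda$ factors through $W$ if and only if $\lambda$ is plain.
\end{proposition}
\begin{proof}
One direction is Lemma \ref{sharp}. Assume that $\lambda$ is not plain. We use that star moves simply transpose letters lying at different vertices. So if a pair is alone at its vertex, we can make its letters adjacent and then move it to the other end of its edge.

We claim that some weight in the orbit contains a pair $(a,-a)$ with $a\neq-\hf$ and a third letter $\pm a$. If (P2) fails for $e$, we get this after moving the pair of $e$ if necessary. If (P2) holds, two edges $e,e'\in E(\lambda)$ share a vertex. By (P2), neither is the loop and their pairs are disjoint. Moving the pair of $e$ to the common vertex makes (P2) fail for $e'$. This proves the claim.

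After further transpositions we find three consecutive letters $(b,a,-a)$ or $(a,-a,b)$, with $b=\pm a$. Number their positions $1,2,3$ and set $a'=-a-1$. As $a\ne-\hf$, we have $b\ne\pm a'$. Applying $s_2,s_1,s_2,s_1$ in turn gives
\begin{equation}\label{three}
(b,a,-a)\mapsto(b,a',-a')\mapsto(a',b,-a')\mapsto(a',-a',b)\mapsto(a,-a,b).
\end{equation}
So both triples occur in the orbit. If the braid relation held, \eqref{three} would give
\[s_2\ast(a,-a,b)=s_1\ast(b,a,-a).\]
For $b=a$ the last letters of the two sides are $1-a$ and $-a$. For $b=-a$ the first letters are $a$ and $a-1$. Hence the braid relation fails.
\end{proof}

\section{Primitive ideals in a star orbit}\label{secorbit}

\begin{theorem}\label{mainorbit}
Let $\cS$ be a star orbit on which the star action factors through $W$. For $\mu\in\cS$ and arbitrary $\kappa\in\mC^n$ we have
\[J(\kappa)\subseteq J(\mu)\quad\Leftrightarrow\quad\kappa\in\cS\ \text{ and }\ I[\kappa^\sharp]\subseteq I[\mu^\sharp].\]
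\end{theorem}

\begin{remark}
A weakly generic dominant weight $\Lambda$ satisfies the hypothesis by \cite[Proposition 8.17]{CM}, and $\Lambda^\sharp$ is dominant with distinct letters. By Proposition \ref{transl}, the theorem then says that $J(\kappa)\subseteq J(w\ast\Lambda)$ if and only if $\kappa=w'\ast\Lambda$ with $I[w'(\Lambda+\rho)]\subseteq I[w(\Lambda+\rho)]$. This contains Theorem 9.2 and Proposition 9.6 of \cite{CM}. On the orbits excluded by our hypothesis, $w\ast\Lambda$ is not defined for $w\in W$.
\end{remark}

By Proposition \ref{braid}, $\cS$ is the orbit of a plain weight $\lambda$. We keep the notation of Section \ref{secstar} and set $\chi=\chi_\lambda$. Put $r_e=q$ if $e$ is the loop and $r_e=1$ for the other $e\in E$. Define
\[\Phi=\prod_{e\in E}F_e^{r_e},\qquad\phi=\prod_{e\in E}\ff_e^{r_e},\]
in some fixed order. The factors of $\phi$ commute by (P1).

Write the edges of $E$ other than the loop as $\pm t$ with $\operatorname{Re}t\ge0$. Let $\nu$ consist of the inert letters, the letters $\pm(t+\hf)$, and the $p+q$ letters on the loop, arranged with weakly decreasing real parts. Then $\chi_\nu=\chi$ and $\phi x^\nu\doteq x^{\nu'}$ for some $\nu'\in W\lambda^\sharp$. In passing from $\nu$ to $\nu'$, each letter grows by $0$ or $1$ and equal letters are treated alike. So $\nu'$ is dominant. We use the Hermitian norm on $\mC^n$.

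\begin{lemma}\label{detect}
Let $\chi_\kappa=\chi$.
\begin{enumerate}
\item[(i)] If $\phi x^\kappa\ne0$, then $\|\kappa\|\le\|\nu\|$.
\item[(ii)] If $\kappa\notin\cS$, then $\Phi L(\kappa)=0$.
\item[(iii)] If $\kappa\in\cS$, then $\Phi L(\kappa)$ is non-zero and its highest weight is $\kappa^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponents of $\phi x^\kappa$ have the central character of $\lambda^\sharp$, so they lie in $W\lambda^\sharp$. Suppose that $\phi x^\kappa\ne0$. Then $\kappa$ is obtained from an element of $W\lambda^\sharp$ by lowering. It consists of the inert letters, two letters $\pm(t-\hf)$ or $\pm(t+\hf)$ for each $t$, and the $p+q$ letters on the loop in some order. This proves (i).

For (ii) we may assume $\phi x^\kappa\neq0$, as otherwise $\Phi M(\kappa)=0$. Since $\kappa\notin\cS$, one of the following holds.
\begin{itemize}
\item The pair at the ends of some $e\in E$, not the loop, defines a particle different from $e$. Then, for any marking $S$, the operator $\ff_e$ kills every factor of $X(\kappa,S)$.
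\item The loop is in $E$ and some letter $\hf$ precedes a letter $-\hf$. Take a marking $S$ containing this pair. By \eqref{open}, $\ff_0$ kills all but at most $q-1$ factors of $X(\kappa,S)$, and $\ff_0^2$ kills each of those. So $\ff_0^qX(\kappa,S)=0$.
\end{itemize}
In both cases $\phi X(\kappa,S)=0$, and Lemma \ref{effective} gives $\Phi L(\kappa)=0$.

For $\kappa\in\cS$, the largest exponent of $\phi x^\kappa$ is $\kappa^\sharp$. Lemma \ref{first}, applied to one edge after another, shows that $L(\kappa^\sharp)$ occurs in $\Phi L(\kappa)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainorbit}]
If the real parts of the letters of $\zeta$ decrease weakly, then
\begin{equation}\label{norm}
\Theta x^{\zeta+\rho}=x^\zeta\prod_{\alpha>0}(1+x^\alpha)=x^\zeta+\big(\text{terms $x^\gamma$ with }\|\gamma\|>\|\zeta\|\big).
\end{equation}
Choose such a $\zeta$ in $W\lambda^\sharp$, and let $W_\zeta$ be its stabiliser. The coefficient of $x^{w(\zeta+\rho)}$ in $\Theta x^\zeta$ equals that of $x^\zeta$ in $\Theta x^{w(\zeta+\rho)}$. By \eqref{norm}, it is $1$ for $w\in W_\zeta$ and $0$ otherwise. Define the exact functor
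\[G=T_{\zeta+\rho}^{\zeta}\circ\pr\circ\Res\circ\,\Phi,\]
where $\pr$ projects onto the central character of $L_\oa[\zeta+\rho]$. For $M\in\cO$ with generalised central character $\chi$, the series $\num{\Phi M}$ is a combination of the $x^{w\zeta}$. Therefore
\begin{equation}\label{eqG}
\num{GM}_\oa=|W_\zeta|\,\num{\Phi M}.
\end{equation}
Let $\chi_\kappa=\chi$. By Lemma \ref{detect}, $GL(\kappa)=0$ if $\kappa\notin\cS$, and $L_\oa[\kappa^\sharp]$ is a composition factor of $GL(\kappa)$ if $\kappa\in\cS$.

Next set $\eta=\nu+\rho$ and apply Proposition \ref{transl} to $T_\eta^{\nu'}$. For $\mu\in\cS$, let $P_\mu$ be the simple $\fg_\oa$-module which this functor sends to $L_\oa[\mu^\sharp]$. Set $N_\mu=\pr_\chi\Ind P_\mu$ and write $\num{P_\mu}_\oa=\sum_wa_wx^{w\eta}$. Then $\num{N_\mu}$ is a positive multiple of the $\chi$-part of $\sum_wa_w\,w(\Theta x^\eta)$. By \eqref{norm} and Lemma \ref{detect}(i), only the terms $x^{w\nu}$ survive the application of $\phi$. With \eqref{eqG} we get
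\[\num{GN_\mu}_\oa\doteq\sum_wa_wx^{w\nu'}=\num{L_\oa[\mu^\sharp]}_\oa.\]
So $GN_\mu$ is non-zero and all its composition factors are $L_\oa[\mu^\sharp]$. Since $\sharp$ is injective on $\cS$, we conclude:
\begin{enumerate}
\item[(a)] $L(\mu)$ is a composition factor of $N_\mu$, and it is the only one with highest weight in $\cS$;
\item[(b)] all composition factors of $GL(\mu)$ are $L_\oa[\mu^\sharp]$.
\end{enumerate}

Suppose that $J(\kappa)\subseteq J(\mu)$. Then $\chi_\kappa=\chi$, and $GL(\kappa)\preceq GL(\mu)$ by Lemma \ref{prec}. Hence $GL(\kappa)\ne0$, so $\kappa\in\cS$. Now (b) gives $I[\kappa^\sharp]\subseteq I[\mu^\sharp]$.

Conversely, suppose that $\kappa\in\cS$ and $I[\kappa^\sharp]\subseteq I[\mu^\sharp]$. Proposition \ref{transl} gives $P_\kappa\preceq P_\mu$, so $N_\kappa\preceq N_\mu$. By (a), some composition factor $L(\kappa')$ of $N_\kappa$ satisfies $J(\kappa')\subseteq J(\mu)$. The previous paragraph shows that $\kappa'\in\cS$. Then (a) gives $\kappa'=\kappa$.
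\end{proof}

\section{Connected components of the primitive spectrum}\label{seccomp}

A connected component is a class of the equivalence relation on primitive ideals generated by inclusion.

\subsection{General statements}

Fix a central character. A vertex of $\Gamma$ is a \emph{core vertex} if a letter of the core lies there, and a \emph{barrier} otherwise. Let $b_1<b_2<\cdots$ be the non-zero barriers on $\Gamma_0$. Let $\ve\in\{0,1\}$ be the number of zeros in the core.

\begin{definition}
Two edges of a line are in the same \emph{site} if no barrier separates them, or if both lie on $\Gamma_0$ below $b_{1+\ve}$.

A configuration is \emph{crowded} on a line if two of its particles on that line are separated by at most one barrier, or if the line is $\Gamma_0$ and two particles lie below $b_{3+\ve}$.

Two configurations are \emph{equivalent} if, on each line, they have the same number of particles and either both are crowded or they occupy the same sites with the same multiplicities.
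\end{definition}

Whether a configuration is crowded on a line depends only on the multiset of occupied sites. So this is an equivalence relation.

\begin{theorem}\label{maincomp}
Let $\lambda,\mu\in\mC^n$, with configurations $c$ and $c'$. The ideals $J(\lambda)$ and $J(\mu)$ lie in the same connected component if and only if $\chi_\lambda=\chi_\mu$ and $c$ is equivalent to $c'$. This component is finite if and only if $c$ is not crowded on any line.
\end{theorem}

\begin{corollary}\label{corstar}
Assume that no two letters of $\lambda$ in $\hf\mZ$ have sum zero. Then $J(\mu)$ lies in the component of $J(\lambda)$ if and only if $\mu$ lies in the star orbit of $\lambda$.
\end{corollary}

\begin{example}
Consider the trivial central character of $\fq(3)$. Here $\ve=1$ and $b_i=i$, so the edges $\hf$ and $\frac32$ form one site. The component of the augmentation ideal therefore comes from two star orbits. One is
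\[\{(0,0,0),\ (-1,1,0),\ (-1,0,1),\ (0,-1,1)\},\]
and the other is the orbit of the plain weight $(1,0,-1)$. For $\fq(4)$, the configuration of the zero weight is crowded, so the augmentation ideal lies in an infinite component.
\end{example}

A \emph{jump} moves one particle across a non-zero vertex which is a core vertex or an end of another particle. For $j\in\{1,2\}$, the move $R_j$ replaces $j$ particles on the edges $b_{2i-1+\ve}-\hf$ of $\Gamma_0$, for $1\le i\le j$, by $j$ particles on the edge $\hf$.

\begin{lemma}\label{moves}
\begin{enumerate}
\item[(i)] All configurations of one weight are equivalent.
\item[(ii)] Two configurations related by a jump belong to a common weight.
\item[(iii)] Equivalent configurations are connected by jumps and the moves $R_1^{\pm1},R_2^{\pm1}$. Jumps suffice if there is no particle on $\Gamma_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider the marked pairs at a vertex $v$. If $v=0$, or if $v$ carries exactly two letters, their particles do not depend on the marking. If $v$ is a core vertex, their particles all lie in one site. In the remaining case, either there is no pair at $v$, or there are at least two and every marking gives a configuration crowded on that line.

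(ii) Let the vertex be $\pm a$. If it is a core vertex, choose the sign so that $a$ is in the core, and use the letters $(a,-a,a)$. Otherwise choose the sign so that the other particle is $\pm(a+\hf)$, and use $(a,-a,a,-a)$. Marking the second letter with the first, or with the third, gives the two positions of the jumping particle. Append the remaining core letters and a pair for each remaining particle.

(iii) A particle can be moved freely within its site by jumps and $R_1^{\pm1}$. Two particles separated by at most one barrier can be brought to the same edge by jumps. Two particles on the same edge can travel together along their line, and can carry a third one with them. So they can gather all particles of the line on any chosen edge.

It remains to consider two particles below $b_{3+\ve}$ which are separated by at least two barriers. The lower one lies below $b_{1+\ve}$, and we move it to $b_{1+\ve}-\hf$. Now either at most one barrier separates the two particles, or the upper one can jump to $b_{3+\ve}-\hf$. In the latter case $R_2$ puts both on the same edge.
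\end{proof}

\subsection{Cap diagrams}

Call a weight $\mu$ \emph{ordered} if its letters on each line occur as follows. First come the positive letters other than $\hf$, weakly decreasing. Then come the letters at the origin, if the line has one. The other negative letters come last.

Fix an ordered $\mu$ and a line. A vertex other than the origin is \emph{double} if it carries letters of both signs, and \emph{free} if it carries no letter. Going from the top down, join each double vertex by a \emph{cap} to the lowest unused free vertex above it.

On a half-line, let $a_1<a_2<\cdots$ be the free vertices which remain unused. Let $N_t$ be the number of marked pairs at double vertices below $a_t$, and let $m$ be the number of marked pairs at the origin. These numbers do not depend on the marking. On $\Gamma_{1/2}$, the letters at the origin form a word in $+=\hf$ and $-=-\hf$, say with $p$ pluses and $q$ minuses. Thus $m=\min(p,q)$.

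\begin{lemma}\label{caps}
Let $\mu\in\cZ(c)$ be ordered.
\begin{enumerate}
\item[(a)] Under each cap, $c$ has at least as many particles as $\mu$ has marked pairs, counting those at its lower end.
\item[(b)] On $\Gamma_0$, for $1\le i\le m$ and $t=2i-1+\ve$, at least $N_t+i$ particles of $c$ lie below $a_t$.
\item[(c)] On $\Gamma_{1/2}$, for $1\le i\le m$, at least $N_i+i$ particles of $c$ lie below $a_i$.
\item[(d)] Suppose $p=q\ge1$. If the word starts with $+$, at least $N_1+1$ particles lie below $a_1$ and off the loop. If it starts with $-$, there is a particle on the loop, and for $m\ge2$ at least $N_1+2$ particles lie below $a_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The following operations keep a weight ordered and are instances of Lemma \ref{first}.
\begin{enumerate}
\item[(M1)] If $a\neq\hf$ is positive and $a+1$ is not a letter, raise all letters $a$.
\item[(M2)] If $1$ is not a letter, raise the first zero.
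\item[(M3)] If $\frac32$ is not a letter and the word starts with $+$, raise its initial run of pluses.
\item[(M4)] If the word starts with $-$, turn its initial run of minuses into pluses.
\end{enumerate}
Only (M4) uses the loop. By Lemma \ref{test}, it suffices to lower the atypicality by the stated amount, using only the stated edges.

Consider either the interval under a cap, or the vertices above the origin up to $a_t$. Each upper segment of this interval has at least as many free vertices as double ones. So it has at least as many vertices without negative letters as vertices with positive letters. Starting from the top and using (M1), we can therefore move the groups of equal positive letters to the highest vertices of the interval which have no negative letters. This removes all pairs in the interval and proves (a).

In the second case, exactly $t$ vertices without negative letters are left over, and they lie below all the positive groups. So we may use (M2) or (M3) up to $t$ times, each time moving the new group to the highest of these vertices still available. Raising $2i-1+\ve$ of the $2m+\ve$ zeros leaves $m-i$ pairs at the origin. This proves (b).

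For (c) with $p\le q$, apply (M4) if possible and then (M3). Each such round removes at least one of the original pluses and leaves no new ones. For $q\le p$, apply (M3) if possible and then (M4). Each such round removes at least one minus. After at most $i$ rounds, at most $m-i$ pairs remain at the origin.

For (d), use (M3) once if the word starts with $+$. If it starts with $-$, use (M4) alone for the first claim. For the second claim use (M4), (M3), (M4), stopping once two minuses have been removed.
\end{proof}

\begin{proposition}\label{separate}
If $\mu\in\cZ(c)$, then every configuration $c'$ of $\mu$ is equivalent to $c$.
\end{proposition}
\begin{proof}
Star moves do not change the class of $c'$, by \eqref{starX} and Lemma \ref{moves}(i). Use moves between different cosets to group the cosets together, with the positive cosets first. Then apply moves with $s_i\ast\mu>\mu$ as long as possible. By Proposition \ref{known}(ii) we stay in $\cZ(c)$. The process stops, since each of the latter moves either lowers $\sum|\mu_i|$ or keeps the letters and removes an inversion. At the end, adjacent letters in one coset decrease weakly or equal $(-\hf,\hf)$. So we may assume that $\mu$ is ordered. A pair at a double vertex $u$ then defines the particle $u+\hf$.

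By Lemma \ref{caps}, $c$ has at least as many particles as $c'$ on each line. Hence the numbers are equal. Fix a line on which $c$ and $c'$ are not both crowded. We show that they occupy the same sites.

\emph{Case 1: $c'$ is not crowded on this line.} Its particles lie in distinct sites, so it suffices to find a particle of $c$ in each of these sites.

Let $u$ be double and let $u'$ be the first barrier above $u$. No vertex in $(u,u']$ is double, since otherwise $c'$ would be crowded. So $u'$ is free and the cap from $u$ ends at $u'$. This cap lies in one site, and Lemma \ref{caps}(a) applies.

Suppose $m\geq1$. Then $m=1$. On $\Gamma_0$ no vertex up to $b_{1+\ve}$ is double, so $a_{1+\ve}=b_{1+\ve}$ and (b) applies. On $\Gamma_{1/2}$, if the word is $(-,+)$, then (d) gives a particle on the loop. For any other word, the particle of $c'$ is in the site of the edge $1$, and as above $a_1$ is the first barrier above $\hf$. We conclude by (c) if $\hf$ is a core vertex, and by (d) if it is not.

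\emph{Case 2: $c$ is not crowded on this line.} A cap with no cap inside it has only core vertices in its interior, so it lies in one site. By (a), it covers exactly one particle of $c$ and one of $c'$.

There are no nested caps. Indeed, otherwise choose a cap which has inner caps, none of which has a cap inside it. By (a), it covers a particle of $c$ lying under no inner cap. At most one barrier separates this particle from the particle under the nearest inner cap, a contradiction.

This settles the case of a two-sided line and the case $m=0$. Let $m\ge1$. The $m$ particles of $c$ which lie under no cap are called \emph{extra}. The origin and the vertices $a_t$ cut the half-line into \emph{stretches}. Every barrier inside a stretch is an end of a cap, so the argument just given shows:
\begin{equation}\label{stretch}
\text{a stretch which contains an extra particle contains no cap.}
\end{equation}
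Let $e$ be the lowest extra particle. If $m\ge2$, let $e'$ be the next one. We prove that $m=1$ and that $e$ is in the site of the remaining particle of $c'$.

Consider $\Gamma_0$. By (b), $e$ lies below $a_{1+\ve}$. Suppose that some cap lies below $e$. By \eqref{stretch} we have $\ve=1$, and all such caps lie below $a_1$. The second lowest particle of $c$ is $e$ or the particle under the second cap. It has at most three non-zero barriers below it, so $c$ is crowded. Thus no cap lies below $e$, and $e$ lies below $b_{1+\ve}$, as required.

If $m\ge2$, then $e'$ lies below $a_{3+\ve}$ by (b). If no cap lies below $e'$, then $e'$ lies below $b_{3+\ve}$. Otherwise, by \eqref{stretch}, the lowest cap lies below $a_{2+\ve}$. Its particle then has at most $2+\ve$ non-zero barriers below it, so it lies below $b_{3+\ve}$. Either way $c$ is crowded. Hence $m=1$.

Consider $\Gamma_{1/2}$. Suppose first that $p=q$ and the word starts with $-$. By (d), $e$ is the loop. If $m\ge2$, then $e'$ lies below $a_1$. By \eqref{stretch}, at most the vertex $\hf$ separates it from $e$, which is impossible. So $m=1$, and $c'$ also has its particle on the loop.

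In the other cases, (c) and (d) give an extra particle $\bar e$ below $a_1$, which is off the loop if $\hf$ is a barrier. No cap lies below $a_1$, as at most one barrier would separate $\bar e$ from the particle of the nearest one. So $\bar e$ is in the site of the edge $1$. If $m\ge2$, then (c) gives another extra particle below $a_2$. By \eqref{stretch}, at most one barrier separates it from $\bar e$, which is impossible. So $m=1$ and $e=\bar e$. The remaining particle of $c'$ is also in the site of the edge $1$.
\end{proof}

\begin{lemma}\label{origin}
If $c'$ is obtained from $c$ by $R_j$, then $J(\lambda_c)$ and $J(\lambda_{c'})$ lie in the same component.
\end{lemma}
\begin{proof}
Assume first that there are only $j$ particles and that the core consists of integers with distinct absolute values. Let $\mu$ be the weakly decreasing weight formed by the core and $2j$ further zeros. Its configuration is $c'$. Let $\nu$ be the decreasing weight formed by the core and the letters $\pm b_{2i-1+\ve}$, for $1\le i\le j$.

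We use the following special case of the Main Theorem of \cite{Br}, in which $\nu=\mathtt{R}_{(1,\dots,1)}(\mu)$: the module $L(\mu)$ occurs in the Euler characteristic $E_\nu$. This is a multiple of the Schur $P$-function $\Theta R^{-1}\sum_w\operatorname{sgn}(w)x^{w\nu}$. So $\mu$ is a constituent of $x^{w\nu}$ for some $w\in W$.

We have $x_1^ax_2^{-a}=\omega_a+\omega_{a-1}$. Hence $x^{w\nu}$ is a sum of members of the sets $\cX(c'')$, where $c''$ consists of the particles $b_{2i-1+\ve}\pm\hf$ for some choice of signs. Thus $\mu\in\cZ(c'')$ for one such $c''$. The weight $\mu$ is ordered and has no double vertices. By Lemma \ref{caps}(b), $c''$ has at least $i$ particles below $b_{2i-1+\ve}$, for each $i\le j$. So all signs are negative and $c''=c$. Proposition \ref{minimal} gives $J(\lambda_c)\subseteq J(\mu)$.

In general, keep only the $j$ particles being moved and one core letter from each core vertex of $\Gamma_0$. This changes neither $\ve$ nor the $b_i$. Take the inclusion just proved, and append to both weights the other core letters and a pair for each other particle. Proposition \ref{known}(iii) gives an inclusion between the ideals of two weights with configurations $c$ and $c'$. By Proposition \ref{minimal}, these ideals contain $J(\lambda_c)$ and $J(\lambda_{c'})$ respectively.
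\end{proof}

For $n=3$, $j=1$ and for $n=4$, $j=2$, the first part of this proof gives the two inclusions mentioned in the introduction.

\begin{proof}[Proof of Theorem \ref{maincomp}]
If $J(\lambda)\subseteq J(\mu)$, then $\chi_\lambda=\chi_\mu$ and $\mu\in\cZ(c)$. By Proposition \ref{separate}, $c$ and $c'$ are equivalent. So the condition is necessary.

By Proposition \ref{minimal}, the ideal of any weight with configuration $c$ contains $J(\lambda_c)$. Lemmata \ref{moves} and \ref{origin} then show that the condition is sufficient.

If $c$ is not crowded on any line, its class is finite, and each configuration belongs to finitely many weights. Otherwise the class is infinite. The ideals $J(\lambda_{c''})$, for $c''$ in this class, are distinct by Proposition \ref{minimal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corstar}]
A star orbit lies in one component by Proposition \ref{known}(ii). For the converse, note that there are no particles on the half-lines. By Theorem \ref{maincomp} and Lemma \ref{moves}, it suffices to show that two weights with a common configuration of this kind lie in one star orbit.

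Since $\cX(c)$ is a $W$-orbit, we only need to compare $\mu$ with the leading exponent $\mu'$ of $s_iX(\mu,S)$. By \eqref{starX} we may assume that $(\mu_i,\mu_{i+1})=(a,-a)$ and $(i,i+1)\notin S$. Then $\mu'=s_i\mu$ and $a\notin\hf\mZ$. As $S$ is a marking, there is a third letter $\pm a$. Bring the nearest such letter next to the pair, by the same transpositions in $\mu$ and in $\mu'$. By \eqref{three}, applied to $a$ and to $-a$, all rearrangements of these three letters lie in one star orbit.
\end{proof}

\subsection{Finite components}

Every inclusion between primitive ideals takes place above some $J(\lambda_c)$. We end by describing this part of the poset for the finite components, except those with a particle in a lowest site. A similar result for the component of the augmentation ideal of $\mathfrak{gl}(m|1)$ is proved in \cite{CMu}.

\begin{theorem}\label{finite}
Assume that $c$ is not crowded on any line and has no particle in the lowest site of a half-line. Then the poset of primitive ideals containing $J(\lambda_c)$ is isomorphic to the poset of primitive ideals of $U(\mathfrak{gl}(n))$ with some fixed central character.
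\end{theorem}
\begin{proof}
Suppose first that both ends of every particle are barriers. Then $c$ is alone in its class and $\lambda_c$ is plain. The weights with configuration $c$ form the star orbit $\cS$ of $\lambda_c$. Proposition \ref{separate} gives $\cZ(c)=\cS$, and the claim follows from Proposition \ref{minimal} and Theorem \ref{mainorbit}.

Now let $e=\pm(a+\hf)$ be an edge which carries no particle and is not the lowest edge of a half-line. Suppose that the core has $r$ letters $a$ and no other letter at the ends of $e$. \emph{Slide} these letters to $a+1$. Let $\tilde c$ be the same multiset of edges, for the new central character.

By \eqref{open}, $\ff_e^*$ kills $\cX(c)$ and $\ff_e$ kills $\cX(\tilde c)$. The operators $\ff_e^r$ and $(\ff_e^*)^r$ exchange these two sets, up to positive scalars. By Lemmata \ref{prec} and \ref{effective}, for $\mu\in\cZ(c)$ we have $F_e^*L(\mu)=0$, and all composition factors of $F_e^rL(\mu)$ have highest weight in $\cZ(\tilde c)$. The symmetric statements hold for $\tilde c$.

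The operators $\ff_e$ and $\ff_e^*$ generate an action of $\mathfrak{sl}(2)$, in which $\num{L(\mu)}$ is a highest weight vector of weight $r$. Hence
\[(\ff_e^*)^r\,\ff_e^r\num{L(\mu)}=(r!)^2\num{L(\mu)},\]
and similarly for $\tilde c$. So $F_e^r$ and $(F_e^*)^r$ are given by non-negative matrices which are inverse to each other up to a scalar. Such matrices are monomial. They define mutually inverse bijections between $\cZ(c)$ and $\cZ(\tilde c)$, which preserve inclusions of annihilators by Lemma \ref{prec}.

By assumption, at least two barriers lie between any two particles on a line. On a half-line, a non-zero barrier lies below the lowest particle. A slide or its inverse exchanges a core vertex with an adjacent barrier, and preserves the assumptions on $c$. After finitely many of these, both ends of every particle are barriers, and we are in the first case.
\end{proof}

\end{document}
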